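\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loglap}{L_{\Delta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of small order asymptotics]{A short proof of the small order
asymptotics for Dirichlet eigenvalues and eigenfunctions of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feulefack, Jarohs and Weth which describes the
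Dirichlet eigenvalues and eigenfunctions of $(-\Delta)^s$, as $s\to0^+$, in terms of the
logarithmic Laplacian. After an affine change of the spectral parameter, the quadratic
forms are monotone in $s$, and the expansion of the eigenvalues follows from the min-max
principle. Two tests with positive parts then give a modulus of continuity for the
eigenfunctions which holds on all of $\R^N$ and does not depend on $s$. No regularity
theory is used. The proof also removes the exterior sphere condition from the theorem and
confirms a conjecture of the same authors on the uniform rate of boundary decay.
\end{abstract}

\maketitle

{\footnotesize
\textit{Keywords:} Fractional Laplacian, logarithmic Laplacian, small order limit,
modulus of continuity.

\textit{MSC2020:} 35R11, 45C05, 35B65.
}

\section{Introduction}\label{sec:intro}

The smoothing effect of the fractional Laplacian $(-\Delta)^s$ disappears as $s\to0^+$,
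since the operator tends to the identity. Chen and Weth \cite{CW} identified the next term
in this limit: on test functions, $(-\Delta)^su=u+s\loglap u+o(s)$, where the
\emph{logarithmic Laplacian} $\loglap$ is the operator with symbol $2\log|\xi|$. This note
deals with the resulting relation between the eigenvalue problems
\begin{equation}\label{eq:frac}
(-\Delta)^s\phi=\lambda\phi\quad\text{in }\Omega,\qquad \phi=0\quad\text{in }\Omega^c
\end{equation}
and
\begin{equation}\label{eq:log}
\loglap\phi=\lambda\phi\quad\text{in }\Omega,\qquad \phi=0\quad\text{in }\Omega^c.
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge1$, is a nonempty bounded open set with Lipschitz
boundary. The first eigenvalue and the $L^2$-limit of its eigenfunction were treated in
\cite[Theorem 1.5]{CW}. Feulefack, Jarohs and Weth \cite[Theorem 1.1]{FJW} extended this
to all eigenvalues and obtained uniform compactness properties of the eigenfunctions. Our
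purpose is to derive their theorem, in a stronger form, by a short and elementary
argument.

Both problems are understood in the weak sense. For $s\in[0,1)$ and an open set
$U\subset\R^N$, let $\cH^s_0(U)$ consist of the functions $u\in L^2(\R^N)$ with $u=0$ a.e.\
in $U^c$ and
\[
\|u\|_{\cH^s_0}^2:=\int_{\R^N}u^2\,dx+\iint_{|x-y|<1}\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dxdy<\infty .
\]
For $s>0$, the bilinear form of $(-\Delta)^s$ on $\cH^s_0(\Omega)$ is
\[
\cE_s(u,v)=\frac{C_{N,s}}2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dxdy,
\qquad C_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)},
\]
and the form of $\loglap$ on $\cH^0_0(\Omega)$ is
\begin{align*}
\cE_L(u,v)={}&\frac{C_N}2\iint_{|x-y|<1}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N}}\,dxdy\\
&-C_N\iint_{|x-y|\ge1}\frac{u(x)v(y)}{|x-y|^N}\,dxdy+\rho_N\int_{\R^N}uv\,dx,
\end{align*}
where $C_N=\pi^{-N/2}\Gamma(\frac N2)=2/|S^{N-1}|$ and
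$\rho_N=2\log2+\frac{\Gamma'}{\Gamma}(\frac N2)+\Gamma'(1)$. An eigenfunction of
\eqref{eq:frac} is a nonzero $\phi\in\cH^s_0(\Omega)$ with
$\cE_s(\phi,v)=\lambda\int_\Omega\phi v\,dx$ for all $v\in\cH^s_0(\Omega)$. For
\eqref{eq:log} one uses $\cE_L$ and $\cH^0_0(\Omega)$ instead. We write $\lambda_{k,s}$ and
$\lambda_{k,L}$ for the $k$-th eigenvalues, counted with multiplicity, and we equip
$C_0(\Omega):=\{u\in C(\R^N): u=0\text{ in }\Omega^c\}$ with the supremum norm.

\begin{thm}\label{thm:main}
Let $k\in\N$. For each $s\in(0,\frac14]$, choose an $L^2$-normalized eigenfunction
$\phi_{k,s}$ of \eqref{eq:frac} with eigenvalue $\lambda_{k,s}$, and put
$M:=\{\phi_{k,s}: s\in(0,\frac14]\}$. Then:
\begin{enumerate}
\item[(i)] $\lambda_{k,s}=1+s\lambda_{k,L}+o(s)$ as $s\to0^+$.
\item[(ii)] $M$ is bounded in $L^\infty(\Omega)$, and it is relatively compact in
$L^p(\Omega)$ if $p<\infty$.
\item[(iii)] $M$ is uniformly equicontinuous on $\R^N$, and it is relatively compact in
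$C(K)$ for each compact $K\subset\Omega$.
\item[(iv)] $M$ is a relatively compact subset of $C_0(\Omega)$.
\item[(v)] Every sequence $s_n\to0$ in $(0,\frac14]$ has a subsequence along which
$\phi_{k,s_n}$ converges uniformly on $\overline\Omega$, and hence in every $L^p(\Omega)$,
to an $L^2$-normalized eigenfunction of \eqref{eq:log} with eigenvalue $\lambda_{k,L}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{FJW}, except that there (iv) and the convergence up to the
boundary in (v) require an exterior sphere condition. We obtain (ii)--(v) together from
the following estimate.

\begin{thm}\label{thm:modulus}
Let $k\in\N$. There are $\tau=\tau(N,\Omega)\in(0,1)$ and $C=C(N,\Omega,k)>0$ with the
following property. Let $\phi$ be an $L^2$-normalized eigenfunction, either of
\eqref{eq:frac} with $s\in(0,\frac14]$ and eigenvalue $\lambda_{k,s}$, or of \eqref{eq:log}
with eigenvalue $\lambda_{k,L}$. Then $\phi$ has a representative in $C_0(\Omega)$, which
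satisfies $|\phi|\le C$ and
\begin{equation}\label{eq:modulus}
|\phi(x)-\phi(y)|\le C\Bigl(\log\frac1{|x-y|}\Bigr)^{-\tau}
\qquad\text{for $x,y\in\R^N$ with $0<|x-y|<1$.}
\end{equation}
\end{thm}

Taking for $y$ a point of $\Omega^c$ nearest to $x$, we get the decay rate conjectured in
\cite[Remark 1.2(iii)]{FJW}.

\begin{cor}\label{cor:decay}
If $s\in(0,\frac14]$, $x\in\Omega$ and $\dist(x,\Omega^c)<1$, then
\[
|\phi_{k,s}(x)|\le C\bigl(-\log\dist(x,\Omega^c)\bigr)^{-\tau}.
\]
\end{cor}

\begin{remark}
Theorem~\ref{thm:modulus} also contains the regularity statement for eigenfunctions of
$\loglap$ in \cite[Corollary 1.4]{FJW}. We do not try to optimize $\tau$. For $\loglap$
itself, under a uniform exterior sphere condition, boundary decay holds with every
exponent $\tau<\frac12$ by \cite[Theorem 1.11]{CW}, and with the optimal exponent
$\frac12$ by \cite{HLS}.
\end{remark}

Let us compare the two proofs. In \cite{FJW}, interior equicontinuity comes from Riesz
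potential and Poisson kernel estimates, a bootstrap to $C^{3s}$, and an indirect argument
on oscillations. The boundary is handled with a barrier for $\loglap$, the known boundary
estimate for fixed $s$, and a small volume maximum principle based on the Faber--Krahn
inequality. None of these tools appears below. We quote only the min-max principle and the
density of test functions, see Proposition~\ref{prop:known}. The main saving comes from
the fact that $\phi(\cdot+h)-\phi$ solves the same eigenvalue equation as $\phi$ in
$\Omega\cap(\Omega-h)$. The lemma which bounds $\phi$ therefore also bounds its increments.

Several ingredients are adapted from earlier work. Splitting the kernel at a large radius
is taken from the proof of \cite[Theorem 1.1]{CW}. Monotone convergence of eigenvalues as
$s\to0^+$ also occurs, for a different family of operators, in \cite[Theorem 1.8]{DH}.
Lemma~\ref{lem:max} is a variant of the $\delta$-decomposition of \cite[Section 3]{FJW},
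with a smooth kernel and with exterior data. A related bound is
\cite[Theorem 1.3]{JKW}; that paper also proves interior continuity for a much wider class
of kernels, by means of a growth lemma. Felmer and Topp \cite{FT} combined translation
invariance with a barrier $(\eps+\dist(\cdot,\Omega^c))^\beta$, $\beta$ small, to prove
equicontinuity for integrable kernels approaching a fixed fractional Laplacian. We follow
their scheme, but our barrier is a small negative power of the tail integral of the
kernel. Kassmann and Mimica \cite{KM} used such powers as interior moduli of continuity,
and for $s=0$ they have the logarithmic profile of the barriers in \cite{CW}.

The note has the following structure. Section~\ref{sec:eigenvalues} introduces the
monotone family of forms and proves Theorem~\ref{thm:main}(i). Section~\ref{sec:bound}
contains the maximum principle and the $L^\infty$-bound, and Section~\ref{sec:decay} the
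barrier argument. Theorem~\ref{thm:modulus} follows in Section~\ref{sec:equi}, and the
rest of Theorem~\ref{thm:main} in Section~\ref{sec:completion}.

\medskip
\textbf{Notation.} We write $A^c=\R^N\setminus A$, $\delta_\Omega(x)=\dist(x,\Omega^c)$ and
$u^+=\max\{u,0\}$. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. The
norm of $L^p(\R^N)$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ is the scalar product
of $L^2(\R^N)$. Functions on $\Omega$ are extended by zero. Integrals without a domain are
taken over the whole space.

\section{Monotone forms and the expansion of eigenvalues}\label{sec:eigenvalues}

We rely on two basic facts. For (a), see \cite[Proposition 9]{SV} and
\cite[Theorem 1.4]{CW}; it is the usual spectral theory of a closed semibounded form whose
domain embeds compactly in $L^2(\Omega)$. Part (b) is \cite[Theorem 3.1]{CW}. Connectedness
of $\Omega$ plays no role in either.

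\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(a)] For $s\in(0,\frac14]$, the eigenvalues of \eqref{eq:frac} form a sequence
tending to $+\infty$, given by the min-max formula
\[
\lambda_{k,s}=\min_{\substack{V\subset\cH^s_0(\Omega)\\ \dim V=k}}\;
\max_{\substack{v\in V\\ \|v\|_2=1}}\cE_s(v,v).
\]
The same is true for \eqref{eq:log}, with $\lambda_{k,L}$, $\cH^0_0(\Omega)$ and $\cE_L$.
\item[(b)] $C_c^\infty(\Omega)$ is dense in $\cH^0_0(\Omega)$.
\end{enumerate}
\end{prop}

Fix $R:=1+8\diam\Omega$. For $s\in[0,\frac14]$ we define
\begin{align*}
j_s(z)&:=\frac{C_N}{|z|^N}\Bigl(\frac R{|z|}\Bigr)^{2s}1_{B_R}(z),\\
Q_s(u,v)&:=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,j_s(x-y)\,dxdy .
\end{align*}
The point of this normalization is that \emph{$j_s$ is nondecreasing in $s$}. In polar
coordinates,
\begin{equation}\label{eq:polar}
\int F\Bigl(\frac{|z|}R\Bigr)j_s(z)\,dz=2\int_0^1F(t)\,t^{-1-2s}\,dt
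\qquad\text{for measurable $F\ge0$.}
\end{equation}
In particular, $\int j_0\,dz=\infty$ and $\int|z|\,j_{1/4}(z)\,dz<\infty$. We will also use
the identity
\begin{equation}\label{eq:conv}
\frac12\iint(u(x)-u(y))(v(x)-v(y))\,\eta(x-y)\,dxdy
=\|\eta\|_1\langle u,v\rangle-\langle\eta*u,v\rangle,
\end{equation}
valid for $u,v\in L^2(\R^N)$ and even nonnegative $\eta\in L^1(\R^N)$. It shows that the
radius of truncation does not affect the finiteness of the energy. Thus $\cH^s_0(U)$ is the
set of $u\in L^2(\R^N)$ with $u=0$ a.e.\ in $U^c$ and $Q_s(u,u)<\infty$.

\begin{lemma}\label{lem:forms}
Let $\sigma(s):=\bigl(\frac2R\bigr)^{2s}\frac{\Gamma(N/2+s)}{\Gamma(N/2)\Gamma(1-s)}$. Then
\begin{align*}
\cE_s(u,v)&=\sigma(s)\bigl(\langle u,v\rangle+sQ_s(u,v)\bigr)
&&\text{for $u,v\in\cH^s_0(\Omega)$, $s\in(0,\tfrac14]$,}\\
\cE_L(u,v)&=\sigma'(0)\langle u,v\rangle+Q_0(u,v)
&&\text{for $u,v\in\cH^0_0(\Omega)$.}
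\end{align*}
\end{lemma}

\begin{proof}
The kernel $C_{N,s}|z|^{-N-2s}$ equals $s\sigma(s)j_s(z)$ in $B_R$, and its integral over
$B_R^c$ is $\sigma(s)$. Apply \eqref{eq:conv} to its restriction to $B_R^c$. The
convolution term vanishes because $R>\diam\Omega$, and the first formula follows. Next,
\eqref{eq:conv} with $\eta=j_01_{B_1^c}$, for which $\|\eta\|_1=2\log R$, gives
$Q_0(u,v)=\cE_L(u,v)+(2\log R-\rho_N)\langle u,v\rangle$. This is the second formula, since
$\sigma'(0)=\rho_N-2\log R$.
\end{proof}

Hence $Q_s$ has the same eigenfunctions as \eqref{eq:frac} if $s>0$, and as \eqref{eq:log}
if $s=0$. Its eigenvalues
\begin{equation}\label{eq:minmax}
\mu_{k,s}=\min_{\substack{V\subset\cH^s_0(\Omega)\\ \dim V=k}}\;
\max_{\substack{v\in V\\ \|v\|_2=1}}Q_s(v,v)
\end{equation}
satisfy
\begin{equation}\label{eq:affine}
\lambda_{k,s}=\sigma(s)(1+s\mu_{k,s}),\qquad \lambda_{k,L}=\sigma'(0)+\mu_{k,0}.
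\end{equation}
As $s$ grows, $Q_s(v,v)$ increases and $\cH^s_0(\Omega)$ shrinks. Therefore
\begin{equation}\label{eq:monotone}
0\le\mu_{k,0}\le\mu_{k,s}\le\mu_{k,1/4}\qquad\text{for $s\in[0,\tfrac14]$.}
\end{equation}

\begin{lemma}\label{lem:dominated}
Let $s_n\to0$ in $[0,\frac14]$, and let $u_n\to u$ pointwise on $\R^N$, where the $u_n$ are
measurable and uniformly bounded. Then $Q_{s_n}(u_n,v)\to Q_0(u,v)$ for all
$v\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The integrands converge pointwise. They are dominated by a multiple of
$|v(x)-v(y)|\,j_{1/4}(x-y)$, whose integral is at most
$\|\nabla v\|_1\int|z|\,j_{1/4}(z)\,dz<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\eps>0$. By Proposition~\ref{prop:known}(b), we can approximate a basis of an optimal
space in \eqref{eq:minmax} for $s=0$ by test functions. This yields a $k$-dimensional space
$V\subset C_c^\infty(\Omega)$ on which $Q_0(v,v)\le(\mu_{k,0}+\eps)\|v\|_2^2$. By
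Lemma~\ref{lem:dominated}, the matrix of $Q_s$ in a basis of $V$ tends to that of $Q_0$, so
$\limsup_{s\to0^+}\mu_{k,s}\le\mu_{k,0}+\eps$. In view of \eqref{eq:monotone}, we conclude
that $\mu_{k,s}\to\mu_{k,0}$. Since $\sigma(0)=1$, \eqref{eq:affine} now gives
\[
\lambda_{k,s}=\bigl(1+s\sigma'(0)+o(s)\bigr)\bigl(1+s\mu_{k,0}+o(s)\bigr)
=1+s\lambda_{k,L}+o(s).\qedhere
\]
\end{proof}

\section{A maximum principle and uniform \texorpdfstring{$L^\infty$}{L-infinity}-bounds}
\label{sec:bound}

From now on $k$ is fixed, $\mu_s:=\mu_{k,s}$ and $\bar\mu:=\mu_{k,1/4}$. The parameter $s$
ranges over $[0,\frac14]$, and $\phi_s\in\cH^s_0(\Omega)$ is any function with
$\|\phi_s\|_2=1$ and
\begin{equation}\label{eq:eigen}
Q_s(\phi_s,w)=\mu_s\langle\phi_s,w\rangle\qquad\text{for all $w\in\cH^s_0(\Omega)$.}
\end{equation}
Since $\int j_0\,dz=\infty$, we may multiply $j_0$ by a radial cut-off function supported in
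$B_R\setminus\{0\}$ to obtain an even function $\eta\in C_c^\infty(\R^N)$ with
\begin{equation}\label{eq:eta}
0\le\eta\le j_0\qquad\text{and}\qquad\|\eta\|_1\ge\bar\mu+1 .
\end{equation}
We keep this function fixed; it does not depend on $s$. Our test functions will have the
form $w=f^+$, and we will use that
\begin{equation}\label{eq:positive}
|w(x)-w(y)|\le|f(x)-f(y)|\qquad\text{and}\qquad(f(x)-f(y))(w(x)-w(y))\ge0 .
\end{equation}

\begin{lemma}\label{lem:max}
Let $U\subset\R^N$ be open, and let $v\in L^2(\R^N)$ satisfy $Q_s(v,v)<\infty$ and
$Q_s(v,w)=\mu_s\langle v,w\rangle$ for all $w\in\cH^s_0(U)$. Then
\[
\|v\|_\infty\le\max\bigl\{\|\eta*v\|_\infty,\ \|v\|_{L^\infty(U^c)}\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $a$ denote the right-hand side, which we may assume to be finite. Then $w:=(v-a)^+$
belongs to $\cH^s_0(U)$. By \eqref{eq:positive}, the integrand of $Q_s(v,w)$ is
nonnegative, so it does not increase when $j_s$ is replaced by $\eta\le j_0\le j_s$. Hence,
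by \eqref{eq:conv},
\[
\mu_s\langle v,w\rangle=Q_s(v,w)\ge\|\eta\|_1\langle v,w\rangle-\langle\eta*v,w\rangle .
\]
As $\|\eta\|_1-\mu_s\ge1$ and $vw\ge0$, it follows that
\[
0\ge\int(v-\eta*v)\,w\,dx\ge\int(v-a)\,w\,dx=\int w^2\,dx .
\]
Thus $v\le a$ a.e. The same argument applies to $-v$.
\end{proof}

\begin{cor}\label{cor:bound}
We have $\|\phi_s\|_\infty\le\|\eta\|_2$ for all $s\in[0,\frac14]$.
\end{cor}

\begin{proof}
Take $v=\phi_s$ and $U=\Omega$, and use $\|\eta*\phi_s\|_\infty\le\|\eta\|_2\|\phi_s\|_2$.
\end{proof}

\section{Uniform logarithmic decay at the boundary}\label{sec:decay}

In this section we prove the following estimate.

\begin{thm}\label{thm:decay}
There are $\tau=\tau(N,\Omega)\in(0,1)$ and $A=A(N,\Omega,k)>0$ such that
\[
|\phi_s|\le A\Bigl(\log\frac R{\delta_\Omega}\Bigr)^{-\tau}
\qquad\text{a.e.\ in $\Omega$, for all $s\in[0,\tfrac14]$.}
\]
\end{thm}

Put $d:=\delta_\Omega/R$, so that $0\le d\le\frac1{16}$, and let
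\[
\ell_s(r):=\int_r^1t^{-1-2s}\,dt\ \ge\ \log\frac1r\qquad\text{for $r\in(0,1)$.}
\]
Integrating only over $(r,4r)$, we see that
\begin{equation}\label{eq:ell}
\ell_s(r)\ge r^{-2s}\int_1^4t^{-3/2}\,dt=r^{-2s}\ge1\qquad\text{for $r\in(0,\tfrac14]$.}
\end{equation}
Hence $(r\ell_s(r))'=\ell_s(r)-r^{-2s}\ge0$ on this interval, which implies
\begin{equation}\label{eq:doubling}
\ell_s(r)\le\Bigl(1+\frac tr\Bigr)\ell_s(r+t)\qquad\text{for $r,t\in(0,\tfrac18]$.}
\end{equation}
The only geometric input is that, by the uniform exterior cone property of Lipschitz sets,
there is $c_0>0$ with
\begin{equation}\label{eq:density}
|B_\varrho(x_0)\setminus\Omega|\ge c_0\varrho^N
\qquad\text{for $x_0\in\partial\Omega$, $0<\varrho\le R$.}
\end{equation}
Our barrier is essentially $\ell_s(d)^{-\tau}$. The first lemma measures what it gains from
$\Omega^c$, and the second what it can lose inside $\Omega$. For $s=0$, the first is noted
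in \cite[Section 3]{CW}.

\begin{lemma}\label{lem:killing}
There is $c=c(N,\Omega)>0$ such that
\[
\kappa_s(x):=\int_{\Omega^c}j_s(x-y)\,dy\ge c\,\ell_s(d(x))
\qquad\text{for $x\in\Omega$, $s\in[0,\tfrac14]$.}
\]
\end{lemma}

\begin{proof}
For $0<|z|<R$ we have $j_s(z)\ge NC_NR^{-N}\int_{|z|/R}^1t^{-N-1-2s}\,dt$. Moreover, if
$x_0\in\partial\Omega$ is nearest to $x$ and $t\ge2d(x)$, then
$B_{tR}(x)\supset B_{tR/2}(x_0)$. Fubini's theorem and \eqref{eq:density} thus give
\[
\kappa_s(x)\ge\frac{NC_N}{R^N}\int_0^1|B_{tR}(x)\setminus\Omega|\,t^{-N-1-2s}\,dt
\ge\frac{NC_Nc_0}{2^N}\,\ell_s(2d(x)),
\]
and $\ell_s(2d(x))\ge\frac12\ell_s(d(x))$ by \eqref{eq:doubling}.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $\tau\in(0,1)$, $G:=\ell_s^{-\tau}$ and $b(\tau):=2\tau+\frac{2^\tau}{1-\tau}-1$. Then
\[
\int_0^{1/8}\bigl(G(r+t)-G(r)\bigr)\,t^{-1-2s}\,dt\le b(\tau)\,\ell_s(r)^{1-\tau}
\qquad\text{for $r\in(0,\tfrac18]$.}
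\]
\end{lemma}

\begin{proof}
For $t\le r$, \eqref{eq:doubling} gives
$G(r+t)\le(1+\frac tr)^\tau G(r)\le(1+\tau\frac tr)G(r)$. By \eqref{eq:ell}, the integral
over $(0,r)$ is therefore at most
\[
\tau G(r)\frac{r^{-2s}}{1-2s}\le2\tau\,\ell_s(r)^{1-\tau}.
\]
For $r\le t\le\frac18$, \eqref{eq:doubling} with $r$ and $t$ interchanged gives
$G(r+t)\le2^\tau G(t)$. Since $G$ is increasing and $t^{-1-2s}=-\ell_s'(t)$, the integral
over $(r,\frac18)$ is at most
\[
\int_r^1\bigl(2^\tau G(t)-G(r)\bigr)\,t^{-1-2s}\,dt
=\Bigl(\frac{2^\tau}{1-\tau}-1\Bigr)\ell_s(r)^{1-\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Since $b(\tau)\to0$ as $\tau\to0$, we can fix $\tau\in(0,1)$ with $b(\tau)\le c/4$. For
$\eps\in(0,\frac1{16})$, consider the positive Lipschitz function $g:=G(d+\eps)$ on $\R^N$.
Let $x\in\Omega$ and $r:=d(x)+\eps\le\frac18$. For $y\in\Omega$ we have
$t:=|x-y|/R\le\frac18$ and $g(y)\le G(r+t)$. So \eqref{eq:polar}, the two lemmas and
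\eqref{eq:ell} yield
\begin{equation}\label{eq:super}
\int_\Omega(g(x)-g(y))\,j_s(x-y)\,dy+\kappa_s(x)g(x)
\ge\bigl(c-2b(\tau)\bigr)\ell_s(r)^{1-\tau}\ge\frac c2 .
\end{equation}

Choose $A$ with $Ac/2>\bar\mu\|\eta\|_2$, and put $w:=(\phi_s-Ag)^+$. Then
$0\le w\le|\phi_s|$. Also $Q_s(g,g)<\infty$, because $g$ is Lipschitz and constant outside
$\Omega$. Hence $w\in\cH^s_0(\Omega)$. Using \eqref{eq:positive} and $\phi_sw\ge Agw$, we
find that
\begin{align*}
Q_s(\phi_s,w)
&=\frac12\iint_{\Omega\times\Omega}(\phi_s(x)-\phi_s(y))(w(x)-w(y))\,j_s(x-y)\,dxdy
 +\int_\Omega\kappa_s\phi_sw\,dx\\
&\ge\frac A2\iint_{\Omega\times\Omega}(g(x)-g(y))(w(x)-w(y))\,j_s(x-y)\,dxdy
 +A\int_\Omega\kappa_sgw\,dx\\
&=A\int_\Omega w(x)\Bigl(\int_\Omega(g(x)-g(y))\,j_s(x-y)\,dy+\kappa_s(x)g(x)\Bigr)dx .
\end{align*}
The last step uses symmetry and Fubini's theorem, which applies since $g$ is Lipschitz,
$w\in L^1(\Omega)$ and $\int|z|\,j_s(z)\,dz<\infty$. By \eqref{eq:super}, \eqref{eq:eigen}
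and Corollary~\ref{cor:bound},
\[
\frac{Ac}2\int_\Omega w\,dx\le Q_s(\phi_s,w)=\mu_s\langle\phi_s,w\rangle
\le\bar\mu\|\eta\|_2\int_\Omega w\,dx .
\]
The choice of $A$ forces $w=0$, that is, $\phi_s\le AG(d+\eps)$ a.e. The same holds for
$-\phi_s$. Letting $\eps\to0$, we obtain
$|\phi_s|\le A\ell_s(d)^{-\tau}\le A(\log\frac1d)^{-\tau}$ a.e.\ in $\Omega$.
\end{proof}

\section{Global equicontinuity}\label{sec:equi}

We now apply Lemma~\ref{lem:max} a second time, to the increments of $\phi_s$.

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
By Lemma~\ref{lem:forms}, $\phi$ is one of the functions $\phi_s$, $s\in[0,\frac14]$. Its
boundedness is Corollary~\ref{cor:bound}. For $0<|h|<1$, put
\[
v:=\phi_s(\cdot+h)-\phi_s,\qquad U:=\Omega\cap(\Omega-h).
\]
If $w\in\cH^s_0(U)$, then both $w$ and $w(\cdot-h)$ are admissible in \eqref{eq:eigen}.
Since $Q_s$ is translation invariant, this gives $Q_s(v,w)=\mu_s\langle v,w\rangle$.

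If $x\notin U$, then one of the points $x$, $x+h$ lies in $\Omega^c$, and
$\delta_\Omega\le|h|$ at the other. As $R\ge1$, Theorem~\ref{thm:decay} shows that
\[
\|v\|_{L^\infty(U^c)}\le A\Bigl(\log\frac1{|h|}\Bigr)^{-\tau}.
\]
In the convolution $\eta*v$, we move the increment onto $\eta$:
\[
\|\eta*v\|_\infty=\bigl\|(\eta(\cdot+h)-\eta)*\phi_s\bigr\|_\infty
\le\|\nabla\eta\|_2\,|h|\le\|\nabla\eta\|_2\Bigl(\log\frac1{|h|}\Bigr)^{-\tau}.
\]
With $C:=\max\{A,\|\eta\|_2,\|\nabla\eta\|_2\}$, Lemma~\ref{lem:max} now yields
\begin{equation}\label{eq:increments}
\|\phi_s(\cdot+h)-\phi_s\|_\infty\le C\Bigl(\log\frac1{|h|}\Bigr)^{-\tau}
\qquad\text{for $0<|h|<1$.}
\end{equation}
It follows that the mollifications of $\phi_s$ converge to $\phi_s$ in $L^\infty(\R^N)$. So
$\phi_s$ has a continuous representative, for which \eqref{eq:increments} becomes
\eqref{eq:modulus}. This representative vanishes a.e.\ in $\Omega^c$, and hence everywhere
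in $\Omega^c$ by continuity and \eqref{eq:density}.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:completion}

Part (i) was proved in Section~\ref{sec:eigenvalues}, so only the assertions about
eigenfunctions remain.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(v)]
By Theorem~\ref{thm:modulus}, $M$ is a bounded and uniformly equicontinuous subset of
$C_0(\Omega)$. The Arzel\`a--Ascoli theorem on $\overline\Omega$ gives (iv). Since $\Omega$
is bounded, uniform convergence implies convergence in $L^p(\Omega)$ and in $C(K)$. Thus
(ii) and (iii) hold as well.

To prove (v), let $s_n\to0$. By (iv), we may pass to a subsequence such that
$u_n:=\phi_{k,s_n}$ converges uniformly to some $u\in C_0(\Omega)$, and then $\|u\|_2=1$.
Fatou's lemma gives
\[
Q_0(u,u)\le\liminf_{n\to\infty}Q_{s_n}(u_n,u_n)\le\bar\mu,
\]
so $u\in\cH^0_0(\Omega)$. We saw in Section~\ref{sec:eigenvalues} that
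$\mu_{k,s_n}\to\mu_{k,0}$. Hence, by Lemma~\ref{lem:dominated},
\[
Q_0(u,v)=\lim_{n\to\infty}Q_{s_n}(u_n,v)=\lim_{n\to\infty}\mu_{k,s_n}\langle u_n,v\rangle
=\mu_{k,0}\langle u,v\rangle\qquad\text{for $v\in C_c^\infty(\Omega)$.}
\]
By Proposition~\ref{prop:known}(b), this extends to all $v\in\cH^0_0(\Omega)$.
Lemma~\ref{lem:forms} and \eqref{eq:affine} turn it into
$\cE_L(u,v)=\lambda_{k,L}\langle u,v\rangle$, so $u$ is an eigenfunction of \eqref{eq:log}
with eigenvalue $\lambda_{k,L}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CW} H.~Chen and T.~Weth, \emph{The Dirichlet problem for the logarithmic
Laplacian}, Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139;
arXiv:1710.03416.

\bibitem{DH} M.~Daoud and H.~Hajaiej, \emph{Variational eigenvalue bounds and parameter
limits for the fractional logarithmic $p$-Laplacian}, arXiv:2612.48769.

\bibitem{FT} P.~Felmer and E.~Topp, \emph{Uniform equicontinuity for a family of zero order
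operators approaching the fractional Laplacian}, Comm. Partial Differential Equations
\textbf{40} (2015), 1591--1618; arXiv:1405.3261.

\bibitem{FJW} P.~A.~Feulefack, S.~Jarohs and T.~Weth, \emph{Small order asymptotics of the
Dirichlet eigenvalue problem for the fractional Laplacian}, J. Fourier Anal. Appl.
\textbf{28} (2022), Paper No.~18; arXiv:2010.10448. Statement numbers refer to the
preprint.

\bibitem{HLS} V.~Hern\'andez-Santamar\'{\i}a, L.~F.~L\'opez R\'{\i}os and A.~Salda\~na,
\emph{Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving
the logarithmic Laplacian}, Discrete Contin. Dyn. Syst. \textbf{45} (2025), 1--36.

\bibitem{JKW} S.~Jarohs, M.~Kassmann and T.~Weth, \emph{Continuity of solutions to
equations with weakly singular nonlocal operators}, arXiv:2311.15337.

\bibitem{KM} M.~Kassmann and A.~Mimica, \emph{Intrinsic scaling properties for nonlocal
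operators}, J. Eur. Math. Soc. \textbf{19} (2017), 983--1011.

\bibitem{SV} R.~Servadei and E.~Valdinoci, \emph{Variational methods for non-local
operators of elliptic type}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 2105--2137.

\end{thebibliography}

\end{document}
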